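# Density of the smooth multi-kink solutions of the Geng–Xue equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closure of the smooth multi-kink solutions of the Geng–Xue equation. Bounded initial data with nonnegative momenta, which may be measures and need not decay, are shown to generate global solutions. Each such solution is approximated on compact sets by $N$-kink solutions with error $O(1/N)$. Conversely, every limit of multi-kinks with uniformly bounded initial values is a solution of this kind. In particular, every $K$-peakon solution with positive amplitudes is a limit of smooth $2K$-kink solutions.

*Key words:* solitons; peakons; tau functions; total positivity

*2020 Mathematics Subject Classification:* 35Q51; 35C08; 37K10

## 1 Introduction

The Degasperis–Procesi (DP) equation
$$m_t+um_x+3u_xm=0,\qquad m=u-u_{xx},\tag{1.1}$$
is an integrable equation of Camassa–Holm (CH) type [3, 4]. It has two families of explicit waves. On a zero background there are multipeakons, which are computed from an inverse spectral problem [14]. On a positive background there are smooth multisolitons, whose peakon limit was studied by Matsuno [18].

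The Novikov equation [11, 22]
$$m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx},\tag{1.2}$$
has the same two families. Its multipeakons were found in [10], and its smooth multisolitons and their peakon limit in [19].

Both equations are reductions, by $v=1$ and $v=u$, of the system of Geng and Xue [6],
$$\begin{cases}m_t+uvm_x+3u_xvm=0,\\ n_t+uvn_x+3uv_xn=0,\\ m=u-u_{xx},\quad n=v-v_{xx}.\end{cases}\tag{1.3}$$
Its interlacing multipeakons are due to Lundmark and Szmigielski [15, 16], and the non-interlacing ones to Shuaib and Lundmark [24]. The Cauchy problem is locally well posed in Sobolev spaces [7]. Liu and Yin [13] recently proved global well-posedness for momenta of fixed sign in $H^\sigma(\mathbb R)$, $\sigma>-1/2$, a class that excludes both peakons and nonzero backgrounds. Smooth multi-kink solutions were constructed by Li and Liu [12], who gave a Wronskian formula with one- and two-kink examples. A Bäcklund transformation followed in [25]. As far as we know, the multi-kinks have not been related to the multipeakons or to the general solution.

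The aim here is to show that the formula of Li and Liu generates, by passage to the limit, all bounded solutions with nonnegative momenta. These include periodic, step-like and peaked solutions. The approximation has the rate $O(1/N)$ in the number of kinks. The proof also yields global existence and uniqueness for this whole class, with the bound $uv\le 8\sup u_0\sup v_0$ for all time.

The analogous question for the Korteweg–de Vries equation goes back to Marchenko [17]; see also [21]. We borrow three further ideas: the limit of vanishing background [18, 19], the Cauchy bimoment determinants of peakon theory [1, 15], and the Lagrangian and multipeakon methods for the CH equation [2, 8, 9].

In Section 2 we bound the multi-kinks uniformly in time and show that any finite peakon profile is a limit of their initial values. In Section 3 we prove a stability estimate, deduce the main theorem and give two examples. A finite-dimensional inverse problem is solved in the appendix. Throughout, $\|\cdot\|$ is the supremum norm on $\mathbb R$.

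## 2 Multi-kink solutions and their peakon limit

In this section we write the multi-kinks in terms of one tau function and then let the background tend to zero.

### 2.1 A uniform bound for the multi-kink solutions

For $0<z<2/(3\sqrt3)$, let $\beta(z)<\alpha(z)$ be the two roots of $\omega-\omega^3=z$ in $(0,1)$. Choose $N$ distinct pairs $(\alpha_i,\beta_i)$. Each is either $(\alpha(z_i),\beta(z_i))$, called a *kink*, or $(-\beta(z_i),-\alpha(z_i))$, called an *antikink*. Choose also positive constants $c_i,k_1,k_2$, and put $\kappa=k_1k_2$. Define
$$\tau=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}E_i\prod_{\substack{i,j\in I\\ i<j}}A_{ij},\tag{2.1}$$
where
$$E_i=c_i\exp\Big[(\alpha_i-\beta_i)\Big(y-\frac{\kappa t}{\alpha_i\beta_i}\Big)\Big],\qquad A_{ij}=\frac{(\alpha_i-\alpha_j)(\beta_i-\beta_j)}{(\alpha_i-\beta_j)(\beta_i-\alpha_j)}.$$
Let $S_a$ be the operation that multiplies every $E_i$ by $(\alpha_i-a)/(\beta_i-a)$, and write $\tau[a,b,\dots]=S_aS_b\cdots\tau$. Since $\alpha_i^3-\alpha_i=\beta_i^3-\beta_i$, we have $S_0S_1S_{-1}=1$. Set
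$$\tau_\pm=\tau[\pm1],\qquad \tau_*=\tau[1,-1]=S_0^{-1}\tau,\qquad \tau_u=S_0\tau,\qquad \tau_v=S_0^{-2}\tau.$$
The *$N$-kink solution* is
$$x=y+\kappa t+\frac12\ln\frac{\tau_+}{\tau_-},\qquad u=\frac{k_1\tau_u}{\sqrt{\tau_+\tau_-}},\qquad v=\frac{k_2\tau_v}{\sqrt{\tau_+\tau_-}}.\tag{2.2}$$
This is the solution of [12, Proposition 2], with $y$ rescaled, the Wronskians expanded, and the signs chosen so that all $c_i>0$. We verify it directly, because the same computation gives the bound that we need.

**Proposition 1.** *Formula (2.2) defines a real analytic solution of (1.3) on $\mathbb R^2$, and $u,v,m,n$ lie between positive constants. Moreover,*
$$uv\le\kappa/z_*,\qquad z_*=\min_i z_i.\tag{2.3}$$

*Proof.* By scaling we may take $k_1=k_2=1$. Any two of the intervals $[\beta_i,\alpha_i]$ are strictly nested or disjoint, so $A_{ij}>0$. If $a$ lies outside these intervals, $S_a$ multiplies each $E_i$ by a positive number. This applies to $a=\pm1$ and to $|a|<\beta(z_*)$. All tau functions obtained by such shifts are therefore positive, and their ratios lie between positive constants.

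Every function of the form (2.1), with arbitrary $c_i$, satisfies the Hirota–Miwa equation [20]
$$(a-b)\tau[c]\tau[a,b]+(b-c)\tau[a]\tau[b,c]+(c-a)\tau[b]\tau[c,a]=0.$$
Letting $c\to\infty$ with $S_c=1-c^{-1}\partial_y+O(c^{-2})$ gives
$$\Big(e^{(a-b)y}\frac{\tau[a]}{\tau[b]}\Big)_y=(a-b)e^{(a-b)y}\frac{\tau\,\tau[a,b]}{\tau[b]^2}.\tag{2.4}$$
Next take $c=0$, expand $S_a=S_0(1-a\partial_t+O(a^2))$, and apply $S_0^{-1}$. With $\partial_t$ taken at fixed $y$, this gives
$$\partial_t\ln\frac{\tau[b]}{\tau}=\frac1b\Big(\frac{\tau_u\,S_0^{-1}\tau[b]}{\tau\,\tau[b]}-1\Big).\tag{2.5}$$
Both identities remain valid after any shift.

From (2.4) we get $x_y=\tau\tau_*/(\tau_+\tau_-)>0$. Since $x-y-t$ is bounded, $y\mapsto x$ is a diffeomorphism of $\mathbb R$. For $|\omega|<\beta(z_*)$, put
$$f=\frac{e^{\omega y}\tau[\omega]}{\sqrt{\tau_+\tau_-}},\qquad g=(1-\omega^2)\frac{e^{\omega y}\tau[\omega,1,-1]}{\tau}.$$
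We apply (2.4) in turn to $fe^{\pm x}$, to $e^{-x}(f+f_x)$ and to $g$, writing $\tau=\tau[0,1,-1]$ in the last case. The result is
$$f\pm f_x=(1\pm\omega)e^{\omega y}\frac{\tau[\omega,\mp1]\sqrt{\tau_+\tau_-}}{\tau_\mp\tau_*},\tag{2.6}$$
$$f-f_{xx}=\frac{(\tau_+\tau_-)^{3/2}}{\tau_*^3}\,g,\qquad g_x=(\omega-\omega^3)\frac{(\tau_+\tau_-)^{3/2}}{\tau^3}\,f.\tag{2.7}$$

At $\omega=0$ we have $f=u$ and $g=1$. Hence $m=(\tau_+\tau_-)^{3/2}/\tau_*^3$ and $m^{1/3}e^{\pm x}=e^{\pm(y+t)}\tau_\pm/\tau_*$. Now use (2.5) with $b=\mp1$, shifted by $S_{\pm1}$, together with (2.6):
$$\partial_t\big(\tfrac13\ln m\pm x\big)=\pm\frac{\tau[0,\pm1]\,\tau_v}{\tau_\pm\tau_*}=\pm(u\mp u_x)v.$$
Thus $x_t=uv$ and $\partial_t\ln m=-3u_xv$ at fixed $y$, which is the first equation of (1.3).

Replacing $(\alpha_i,\beta_i)$ by $(-\beta_i,-\alpha_i)$ and $\tau$ by $\tau_*$ turns $S_a$ into $S_{-a}^{-1}$. This preserves $x$ and exchanges $u$ and $v$. So the second equation also holds, and $n=(\tau_+\tau_-)^{3/2}/\tau^3$.

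It remains to prove (2.3). Fix $t$, let $\omega\ne0$, and put $z=\omega-\omega^3$. By (2.7), $f-f_{xx}=mg$ and $g_x=znf$. Both $f$ and $g$ are comparable with $e^{\omega x}$, so
$$f(x)=\frac{|z|}2\iint_{\omega(a-b)>0}e^{-|x-a|}m(a)n(b)f(b)\,da\,db.$$
By (2.6), $|f_x|\le f$, and hence $f(b)\ge e^{-|x-b|}f(x)$. It follows that
$$\iint_{\omega(a-b)>0}e^{-|x-a|-|x-b|}m(a)n(b)\,da\,db\le\frac2{|z|}.$$
Adding the inequalities for $\omega$ and $-\omega$ gives $4uv\le4/|z|$. Finally let $|z|\to z_*$. ∎

### 2.2 The limit of vanishing background

Consider a peakon profile
$$\bar u=\frac12\sum_{k=1}^Km_ke^{-|x-x_k|},\qquad \bar v=\frac12\sum_{k=1}^Kn_ke^{-|x-x_k|},\tag{2.8}$$
with $x_1<\dots<x_K$ and all $m_k,n_k>0$. Given positive numbers $\lambda_i,a_i,\mu_j,b_j$ for $1\le i,j\le K$, define as in [15]
$$J^{\rho,\sigma}_{p,q}=\sum_{|I|=p,\ |I'|=q}\frac{\Delta(\lambda_I)^2\Delta(\mu_{I'})^2}{\prod_{i\in I,\,j\in I'}(\lambda_i+\mu_j)}\prod_{i\in I}a_i\lambda_i^\rho\prod_{j\in I'}b_j\mu_j^\sigma.$$
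Here $\Delta$ is the Vandermonde product. We set $J^{\rho,\sigma}_{p,q}=0$ unless $0\le p,q\le K$.

**Proposition 2.** *For every profile (2.8) there are distinct $\lambda_i>0$, distinct $\mu_j>0$ and weights $a_i,b_j>0$ such that, for $0\le k<K$,*
$$\Big(J^{1,1}_{k,k},\ \frac{J^{-1,2}_{k+1,k}}{\sqrt2},\ \frac{J^{2,-1}_{k,k+1}}{\sqrt2}\Big)=J^{0,0}_{k+1,k+1}\,\big(e^{2x},\ e^x\bar u,\ e^x\bar v\big)\Big|_{x=x_{k+1}},\tag{2.9}$$
*and*
$$\lambda_i^{-1},\ \mu_j^{-1}\le8\|\bar u\|\|\bar v\|.\tag{2.10}$$

The proof is given in the appendix. For small $\varepsilon>0$, let $(u^\varepsilon,v^\varepsilon)$ be the solution (2.2) with $k_1=k_2=\sqrt\varepsilon$ and with the following $K$ kinks and $K$ antikinks:
$$\begin{aligned}&\text{kinks:}&&z_i=\varepsilon\lambda_i,&&c_i=(\varepsilon/2)^{1/2}a_i,\\ &\text{antikinks:}&&z_{K+j}=\varepsilon\mu_j,&&c_{K+j}=(\varepsilon/2)^{1/2}\varepsilon\mu_jb_j.\end{aligned}\tag{2.11}$$

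**Proposition 3.** *As $\varepsilon\to0$, the initial values $u^\varepsilon(\cdot,0)$ and $v^\varepsilon(\cdot,0)$ tend to $\bar u$ and $\bar v$ uniformly on $\mathbb R$. In addition, $u^\varepsilon v^\varepsilon\le8\|\bar u\|\|\bar v\|$ on $\mathbb R^2$.*

*Proof.* The inequality follows from (2.3) and (2.10). For the convergence, set $t=0$ and $e^y=2^{3/2}\varepsilon^{-1/2-\eta}$. First let $-2\le\eta\le K+1$. We write $\simeq$ for equality up to a factor that tends to $1$ uniformly in this range.

We have $\alpha(z)=1-z/2+O(z^2)$ and $\beta(z)=z+O(z^3)$. This gives the following leading terms.

| | $S_1E$ | $S_{-1}E$ | $S_0E$ | $S_0^{-2}E$ |
|---|---|---|---|---|
| kink | $\varepsilon^{1-\eta}a_i\lambda_i$ | $4\varepsilon^{-\eta}a_i$ | $2\varepsilon^{-1-\eta}a_i/\lambda_i$ | $2\varepsilon^{2-\eta}a_i\lambda_i^2$ |
| antikink | $\varepsilon^{1-\eta}b_j\mu_j$ | $4\varepsilon^{-\eta}b_j$ | $2\varepsilon^{2-\eta}b_j\mu_j^2$ | $2\varepsilon^{-1-\eta}b_j/\mu_j$ |

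The interaction coefficients satisfy
$$A_{ii'}\simeq\tfrac12\varepsilon^2(\lambda_i-\lambda_{i'})^2,\qquad A_{K+j,K+j'}\simeq\tfrac12\varepsilon^2(\mu_j-\mu_{j'})^2,\qquad A_{i,K+j}\simeq\frac1{2\varepsilon(\lambda_i+\mu_j)}.$$
Collect the terms with $p$ kinks and $q$ antikinks, and put $\ell=p+q$. All terms are positive, so
$$\begin{aligned}\tau_+&\simeq\sum_{p,q}2^{-\ell(\ell-1)/2}\,\varepsilon^{\ell^2/4-\ell\eta+3(p-q)^2/4}\,J^{1,1}_{p,q},\\ \tau_-&\simeq\sum_{p,q}2^{-\ell(\ell-5)/2}\,\varepsilon^{\ell^2/4-\ell(\eta+1)+3(p-q)^2/4}\,J^{0,0}_{p,q},\\ \tau_u&\simeq\sum_{p,q}2^{-\ell(\ell-3)/2}\,\varepsilon^{\ell^2/4-\ell(\eta+1/2)+3(p-q-1)^2/4-3/4}\,J^{-1,2}_{p,q}.\end{aligned}\tag{2.12}$$

Call a term *principal* if $p=q$ in $\tau_\pm$, or if $p=q+1$ in $\tau_u$. With two exceptions, any other term is $O(\varepsilon^3)$ times the principal term with the same $\ell$, or $O(\varepsilon^{1/2})$ times the geometric mean of the principal terms with $\ell\pm1$.

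The exceptions are the terms $\ell=0$ and $\ell=2K$ of $\tau_u$. Compare them with the corresponding terms of $\tau_\pm$. They contribute to $u^\varepsilon$ at most $\sqrt\varepsilon$ and $\sqrt\varepsilon\prod_{i=1}^{2K}(\alpha_i/\beta_i)^{3/2}$, respectively, and both quantities are $O(\sqrt\varepsilon)$.

Let $\tau_u^\circ$ be $\tau_u$ without these two terms. Then, componentwise,
$$\big(e^{2y}\tau_+,\ \sqrt\varepsilon\,e^y\tau_u^\circ,\ \tau_-\big)\simeq\sum_{k=-1}^KW_k\Big(J^{1,1}_{k,k},\ \frac{J^{-1,2}_{k+1,k}}{\sqrt2},\ J^{0,0}_{k+1,k+1}\Big),\tag{2.13}$$
where $W_k=2^{3+k-2k^2}\varepsilon^{(k-\eta)^2-(\eta+1)^2}$. Up to a relative error $O(\varepsilon)$ in each component, only two consecutive terms of this sum matter:

- $k=-1,0$ when $\eta\le0$;
- $k=j-1,j$ when $j-1\le\eta\le j$ and $1\le j\le K-1$;
- $k=K-1,K$ when $\eta\ge K-1$.

In the coordinates $(e^{2x},e^x\bar u)$, the graph of $\bar u$ is a polygonal line. It starts at the origin, has its vertices at $x_1,\dots,x_K$, and ends in a horizontal ray. By (2.9), the terms of (2.13) with $0\le k<K$ are homogeneous coordinates of these vertices. The terms $k=-1$ and $k=K$ represent the origin and the direction of the ray.

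A positive combination of two consecutive terms therefore represents a point $(\hat x,\bar u(\hat x))$ of the graph. By (2.2) and (2.13),
$$x=\hat x+o(1),\qquad u^\varepsilon=(1+o(1))\,\bar u(\hat x)+O(\sqrt\varepsilon).$$
Since $\bar u$ is bounded and Lipschitz, $u^\varepsilon-\bar u\to0$ uniformly in the range considered.

At $\eta=-2$ the term $\ell=0$ dominates $\tau_u$, by (2.12), and its share of $\tau_u$ increases as $y$ decreases. Likewise, the term $\ell=2K$ dominates for $\eta\ge K+1$. Hence $u^\varepsilon=O(\sqrt\varepsilon)$ on both remaining half-lines. Their endpoints tend to $x=\mp\infty$ by (2.13), so $\bar u=o(1)$ there as well.

The table is symmetric, and the same argument applies to $v^\varepsilon$. ∎

## 3 The closure of the multi-kink solutions

Proposition 3 concerns initial values only. To propagate the approximation in time, we need a notion of solution that is stable under weak convergence of the momenta.

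### 3.1 Solutions with nonnegative momenta

Let $\Gamma(s)=(X_0,Y_0,Z_0)(s)$ be a triple of nondecreasing functions on $\mathbb R$ with $X_0+Y_0+Z_0=s$ and $X_0(\mathbb R)=\mathbb R$. In particular, each component is $1$-Lipschitz. We call $\Gamma$ *admissible* if the functions
$$u_0(x)=\frac12\int e^{-|x-X_0(r)|}dY_0(r),\qquad v_0(x)=\frac12\int e^{-|x-X_0(r)|}dZ_0(r)$$
are bounded.

Every bounded pair $(u_0,v_0)$ whose momenta $m_0,n_0$ are nonnegative measures arises in this way. To see this, take the curve $x\mapsto(x,\int_0^xdm_0,\int_0^xdn_0)$, fill its jumps by monotone arcs, and parametrize it by the sum of its coordinates. If $m_0$ and $n_0$ have no common atom, then $\Gamma$ is unique up to additive constants and a shift of $s$, neither of which affects the solution. At a common atom, $\Gamma$ also records the order in which the two masses are arranged.

A *Lagrangian solution* with datum $\Gamma$ is a continuous triple $(X,\varphi,\psi)(s,t)$, equal to $(X_0,0,0)$ at $t=0$, that satisfies
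$$X_t=UV,\qquad \varphi_t=UQ-2PV,\qquad \psi_t=PV-2UQ.\tag{3.1}$$
Here
$$U(s)=\frac12\int k(s,r)\,dY_0(r),\qquad P(s)=\frac12\int\operatorname{sgn}(r-s)\,k(s,r)\,dY_0(r),$$
with $k(s,r)=e^{-|X(s)-X(r)|+\varphi(r)}$. The functions $V,Q$ are defined in the same way from $\psi,Z_0$. We require that $X$ be nondecreasing in $s$, and that $X-X_0$, $\varphi$, $\psi$ be bounded on bounded time intervals. The associated fields are
$$u(x,t)=\frac12\int e^{-|x-X(r,t)|+\varphi(r,t)}dY_0(r),\qquad v(x,t)=\frac12\int e^{-|x-X(r,t)|+\psi(r,t)}dZ_0(r).$$
Note that $U=u\circ X$, $|P|\le U$ and $|u_x|\le u$, and similarly for $v$. Consequently, a bound $uv\le c$ implies
$$|X-X_0|\le c|t|,\qquad |\varphi|,|\psi|\le3c|t|,\qquad u\le e^{4c|t|}u_0,\qquad v\le e^{4c|t|}v_0.\tag{3.2}$$

Suppose that $\|u_0\|,\|v_0\|\le B$. A closed unit interval then has $m_0$-mass and $n_0$-mass at most $4B$. Hence
$$|X_0(s)-X_0(r)|\ge2\gamma|s-r|-1,\qquad \gamma=\frac1{2(1+8B)}.\tag{3.3}$$
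Suppose also that $|X-X_0|,|\varphi|,|\psi|\le A$ for $|t|\le T$, and let $C$ denote constants depending only on $A,B,T$. Then $U,V\le C$ and $k(s,r)\le Ce^{-2\gamma|s-r|}$. The definitions also give
$$|U(s)-U(s')|\le C|X(s)-X(s')|,\qquad |P(s)-P(s')|\le C\big(|X(s)-X(s')|+|s-s'|\big),$$
and the same bounds for $V,Q$. By Gronwall's inequality, $X$ is $C$-Lipschitz in $s$, and then so are $\varphi$ and $\psi$. Almost everywhere,
$$U_s=PX_s,\qquad P_s=UX_s-e^\varphi Y_0',\qquad X_s=X_0'\exp\int_0^t(PV+UQ)\,dt'.\tag{3.4}$$

This notion contains the two usual ones.

*Classical solutions.* By this we mean solutions with $m,n\in C^1$ and $u,v,u_x,v_x$ continuous. Consider a bounded classical solution with $m_0,n_0\ge0$. The signs of $m,n$ persist along the characteristics $X_t=uv$. Since $m_t+(uvm)_x=(uv_x-2u_xv)m$, and similarly for $n$, these characteristics satisfy (3.1). In particular, the multi-kinks are Lagrangian solutions.

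Conversely, let $m_0,n_0\in C^1$. Then (3.4) shows that $X_s$ is continuous and positive, that $U,P,V,Q$ are $C^1$ in $s$, and that
$$m(X,t)=m_0(X_0)\exp\Big(-3\int_0^tPV\,dt'\Big).$$
A similar formula holds for $n$, so the Lagrangian solution is classical.

*Multipeakons.* Let $m_0$ and $n_0$ be finite sums of point masses with disjoint supports. By (3.4), each mass stays concentrated at one point $x_k(t)$. On the $s$-interval of a mass of $m$, the functions $U,V,Q$ are constant and $dP=-e^\varphi dY_0$. Integrating (3.1) over this interval gives
$$\dot x_k=uv,\qquad \dot m_k=m_k\big(uv_x-2\langle u_x\rangle v\big),$$
where $\langle u_x\rangle$ is the mean of the one-sided derivatives. Together with their counterparts for $n$, these are the peakon equations of [16].

For two data, with $|\cdot|$ the $\ell^1$ norm on $\mathbb R^3$, define
$$\delta(\Gamma,\tilde\Gamma)=\sup_se^{-\gamma|s|}|\Gamma(s)-\tilde\Gamma(s)|.$$

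**Proposition 4.** *Let two Lagrangian solutions obey the above bounds with the same $A,B,T$, and put $\delta=\delta(\Gamma,\tilde\Gamma)$. Then, for $|t|\le T$,*
$$D(t):=\sup_se^{-\gamma|s|}\big(|X-\tilde X|+|\varphi-\tilde\varphi|+|\psi-\tilde\psi|\big)\le C\delta.$$
*Moreover, $|u-\tilde u|+|v-\tilde v|\le C'\delta$ for $|x|\le R$ and $|t|\le T$, where $C'$ depends also on $R$ and $|X_0(0)|$.*

*Proof.* We have $|k-\tilde k|\le\max(k,\tilde k)\,|\ln k-\ln\tilde k|$, and so
$$\int|k-\tilde k|\,d\tilde Y_0\le Ce^{\gamma|s|}D.$$
The Lipschitz bounds give $|\partial_rk|\le Ce^{-2\gamma|s-r|}$. Integration by parts on each of the half-lines $r>s$ and $r<s$ then yields
$$\Big|\int_{r\gtrless s}k\,d(Y_0-\tilde Y_0)\Big|\le Ce^{\gamma|s|}\delta.$$
The same estimates hold with $\psi$ and $Z_0$. Thus
$$|U-\tilde U|+|P-\tilde P|+|V-\tilde V|+|Q-\tilde Q|\le Ce^{\gamma|s|}(D+\delta).\tag{3.5}$$
Since $D(0)\le\delta$, the first assertion follows from (3.1) and Gronwall's inequality.

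For $|x|\le R$, choose $s$ with $X(s,t)=x$. By (3.3), $|s|\le C'$. Finally,
$$|u(x,t)-\tilde u(x,t)|\le|U(s)-\tilde U(s)|+\|\tilde u(\cdot,t)\|\,|X(s)-\tilde X(s)|\le C'\delta,$$
and likewise for $v$. ∎

Observe that (3.5) is an estimate at fixed time, and that it uses the Lipschitz property of only one of the two triples.

### 3.2 Approximation by multi-kink solutions

We can now prove the main result.

**Theorem.** *Let $\Gamma$ be admissible, with initial values $u_0,v_0$.*

1. *There is exactly one Lagrangian solution with datum $\Gamma$. It exists for all $t\in\mathbb R$ and satisfies $uv\le8\|u_0\|\|v_0\|$.*

2. *There are solutions $(u_N,v_N)$ of the form (2.2), with at most $N$ kinks and antikinks in total and with uniformly bounded initial values, such that for every $R>0$*
$$\sup_{|x|,|t|\le R}\big(|u-u_N|+|v-v_N|\big)\le\frac{C(R,\Gamma)}N.$$
*If $u_0$ and $v_0$ vanish at infinity, the convergence is uniform on every strip $\mathbb R\times[-T,T]$.*

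3. *Conversely, every sequence of solutions (2.2) with uniformly bounded initial values has a subsequence that converges locally uniformly on $\mathbb R^2$ to a Lagrangian solution.*

*Proof.* Put $B=3\max(\|u_0\|,\|v_0\|)+1$, define $\gamma$ by (3.3), and let $0<h\le1/4$.

We first choose a mesh. Start from $s=0$ and move outwards in both directions with step $\min(\sqrt h,he^{\gamma|s|})$, until $|s|\ge\gamma^{-1}\ln(1/h)$. Call the resulting points $s_0<\dots<s_K$. On each side, at most $1+\gamma^{-1}h^{-1/2}\ln(1/h)$ steps have length $\sqrt h$. Every other step uses up at least $he^{-\gamma}$ of the integral $\int_0^\infty e^{-\gamma s}ds$. Hence $K\le C/h$. By construction,
$$\operatorname{dist}\big(s,\{s_1,\dots,s_K\}\big)\le Che^{\gamma|s|}\qquad(s\in\mathbb R).\tag{3.6}$$

Next define a profile (2.8) by
$$x_k=X_0(s_k)+\frac{kh}K,\quad m_k=Y_0(s_k)-Y_0(s_{k-1})+\frac hK,\quad n_k=Z_0(s_k)-Z_0(s_{k-1})+\frac hK.$$
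The mass of each cell has been moved by at most $2\sqrt h$, so
$$\bar u\le e^{2\sqrt h}u_0+h/2,\qquad \bar v\le e^{2\sqrt h}v_0+h/2.$$
By Proposition 3, for small $\varepsilon$ the associated $2K$-kink solution satisfies
$$u^\varepsilon(\cdot,0)\le3u_0+h,\qquad v^\varepsilon(\cdot,0)\le3v_0+h,\qquad u^\varepsilon v^\varepsilon\le c_h,\tag{3.7}$$
where $c_h=8(e^{2\sqrt h}\|u_0\|+h)(e^{2\sqrt h}\|v_0\|+h)$.

Let $\Gamma_h$ be the datum of this solution. We normalize it so that its last two coordinates equal $Y_0(s_0)$ and $Z_0(s_0)$ at $x=x_1-h/(2K)$. As $\varepsilon\to0$, its momenta converge vaguely to those of $(\bar u,\bar v)$. The points $x_k\pm h/(2K)$ are not atoms of the limit. Therefore the point of $\Gamma_h$ over $x_k+h/(2K)$ tends to
$$\Gamma(s_k)+\frac hK\big(k+\tfrac12,\ k,\ k\big).$$
Fix $\varepsilon$ so small that this point lies within $4h$ of $\Gamma(s_k)$ for every $k=1,\dots,K$. Both curves are parametrized by the sum of their coordinates, and both have unit speed in the $\ell^1$ norm. Hence $|\Gamma_h(s_k)-\Gamma(s_k)|\le8h$, and (3.6) gives
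$$\delta(\Gamma,\Gamma_h)\le Ch.\tag{3.8}$$

By (3.2) and (3.7), these multi-kinks obey the hypotheses of Proposition 4 on each interval $[-T,T]$, uniformly in $h$. By (3.8), their triples $(X,\varphi,\psi)$ form a Cauchy family in the weighted norm as $h\to0$. The limit inherits the monotonicity and the bounds (3.2). Estimate (3.5) allows us to pass to the limit in the integrated form of (3.1).

We obtain a global Lagrangian solution with datum $\Gamma$, and $uv\le\lim c_h=8\|u_0\|\|v_0\|$. Uniqueness is Proposition 4 with $\delta=0$. This proves assertion 1.

Proposition 4 and (3.8) show that the error on compact sets is $O(h)$, while the number of kinks and antikinks is $2K\le C/h$. Taking $h$ proportional to $1/N$ gives the estimate in assertion 2. The finitely many small values of $N$ are absorbed in the constant.

Suppose that $u_0,v_0$ vanish at infinity. By (3.2) and (3.7), both the solution and its approximations are then uniformly small for large $|x|$, small $h$ and $|t|\le T$. This gives uniform convergence on strips.

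For assertion 3, let $B$ now bound the initial values of the given sequence. Normalize the data by $\Gamma_j(0)=0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to some $\Gamma$. Since all the curves are $1$-Lipschitz, it also converges in the metric $\delta$.

Inequality (3.3) passes to the limit and controls the tails of the integrals defining $u_0,v_0$. Thus $\Gamma$ is admissible with the same bound $B$. By assertion 1, all the solutions involved satisfy $uv\le8B^2$. Proposition 4 now gives convergence to the solution with datum $\Gamma$. ∎

Nonnegativity of the momenta is preserved under distributional limits. For classical solutions the theorem therefore takes the following form.

**Corollary.** *A bounded classical solution of (1.3) on $\mathbb R\times[-T,T]$ is a locally uniform limit of multi-kink solutions (2.2) if and only if $m\ge0$ and $n\ge0$ at $t=0$.*

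This covers periodic data and data with arbitrary nonnegative limits at $\pm\infty$, as well as the reductions (1.1) and (1.2). The backgrounds of the approximating multi-kinks tend to zero even when the target solution does not decay. We make no claim that the convergence is uniform in time, or that the rate $1/N$ is optimal.

We close with two examples.

**Example 1: one peakon.** Take $\bar u=\bar v=e^{-|x|}$. Then $K=1$, and (2.9) holds with $\lambda_1=\mu_1=1$ and $a_1=b_1=\sqrt2$. According to (2.11), we use one kink and one antikink with $z_1=z_2=\varepsilon$, $c_1=\varepsilon^{1/2}$ and $c_2=\varepsilon^{3/2}$. At $t=0$, to leading order,
$$e^{2x}=\frac{e^{2y}(1+\varepsilon^2e^{2y}/16)}{1+e^{2y}},\qquad u=v=\frac{e^y}{\sqrt{(1+e^{2y})(1+\varepsilon^2e^{2y}/16)}}.$$
The range $y=O(1)$ produces the left flank $e^x$, and the range $\varepsilon e^y\asymp1$ produces the right flank $e^{-x}$. The pair travels with speed $\varepsilon+\varepsilon/(\alpha_1\beta_1)\to1$. We recover the Novikov peakon $e^{-|x-t|}$, in agreement with [19].

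**Example 2: arbitrary multipeakons.** Consider (2.8) with exactly one of $m_k,n_k$ positive at each site and the other equal to zero. These are the initial values of the positive $K$-peakon solutions in [16, 24], interlacing or not. Replace the zero masses by $h$, apply Proposition 3, and let $h\to0$ with $\varepsilon$ sufficiently small. This gives $2K$-kink solutions whose initial values converge uniformly to the given profile.

The limiting momenta have no common atom, so they determine the Lagrangian solution. By assertions 1 and 3, the whole family converges to the $K$-peakon solution. By (3.2), the convergence is uniform on each strip $\mathbb R\times[-T,T]$.

## Appendix A. Proof of (2.9) and (2.10)

The argument adapts the determinant method of [1, 15] to peakons that carry both masses at each site. For $m_k=n_k$, the matrix $\mathcal A$ below is closely related to the oscillatory matrix of [10].

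We use the following classical facts [5, 23].

- Products of totally nonnegative matrices are totally nonnegative. Multiplication by such a matrix does not increase the number of sign changes of a vector.
- A nonsingular totally nonnegative matrix with positive entries is oscillatory. Its eigenvalues are positive and simple. They strictly interlace those of the submatrix obtained by deleting the first row and column.
- The matrix $G=(\frac12e^{-|x_k-x_l|})_{k,l=1}^K$ is oscillatory, and $G^{-1}$ is tridiagonal.

Let $\Theta$ be the lower triangular matrix with $1/2$ on the diagonal and $1$ below it. Put $D_m=\operatorname{diag}(m_k)$, $D_n=\operatorname{diag}(n_k)$ and
$$\mathcal A=GD_m\Theta D_n,\qquad \mathcal B=GD_n\Theta D_m,\qquad \mathbf u=GD_m\mathbf 1,\qquad \mathbf v=GD_n\mathbf 1,$$
where $\mathbf 1$ is the column of ones. The entries of $\mathbf u$ and $\mathbf v$ are $\bar u(x_k)$ and $\bar v(x_k)$. Since $\Theta+\Theta^T=\mathbf 1\mathbf 1^T$,
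$$\mathcal AG+G\mathcal B^T=\mathbf u\mathbf v^T.\tag{A.1}$$

Let $\Sigma$ be the lower shift matrix. Then $[\mathbf 1\,|\,\Theta]=(1-\Sigma)^{-1}[e_1\,|\,\frac12(1+\Sigma)]$. The first factor is the lower triangular matrix of ones, and the second is nonnegative and bidiagonal. Hence $[\mathbf u\,|\,\mathcal A]$ and $[\mathbf v\,|\,\mathcal B]$ are totally nonnegative, and $\mathcal A,\mathcal B$ are oscillatory. Write their spectral decompositions as
$$\mathcal A=\sum_i\lambda_i^{-1}\Pi_i,\qquad \mathcal B=\sum_j\mu_j^{-1}\tilde\Pi_j.$$
With $L_0=\sqrt2e^{-x_1}e_1^T$, define
$$a_i=\lambda_iL_0\Pi_i\mathbf u,\qquad b_j=\mu_jL_0\tilde\Pi_j\mathbf v.$$

*Positivity of the weights.* The entry $(\Pi_i)_{11}$ is the residue of $((\zeta-\mathcal A)^{-1})_{11}$ at $\zeta=\lambda_i^{-1}$, and it is positive by strict interlacing. Thus $\xi=e_1^T\Pi_i$ is a left eigenvector with positive first entry. The vector
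$$\xi\,[\mathbf u\,|\,\mathcal A]=(\xi\mathbf u,\ \lambda_i^{-1}\xi)$$
has no more sign changes than $\xi$, so $\xi\mathbf u\ge0$. If $\xi\mathbf u=0$, then (A.1) gives $\xi G(\lambda_i^{-1}+\mathcal B^T)=0$. This is impossible, since both matrices are invertible. Hence $a_i>0$, and in the same way $b_j>0$.

*The bimoments.* Put $L_p=L_0\mathcal A^{-p}$, $\tilde L_q=L_0\mathcal B^{-q}$ and
$$I_{p,q}=\sum_{i,j}\frac{a_ib_j\lambda_i^p\mu_j^q}{\lambda_i+\mu_j},\qquad h_p=\sum_ia_i\lambda_i^p.$$
Multiplying (A.1) by $\Pi_i$ on the left and by $\tilde\Pi_j^T$ on the right, we find
$$I_{p,q}=L_pG\tilde L_q^T,\qquad h_{p-1}=L_p\mathbf u.\tag{A.2}$$

The Cauchy determinant has a bordered form, $\det[\,1\,|\,(\lambda_i+\mu_j)^{-1}]=\pm\Delta(\lambda)\Delta(\mu)/\prod(\lambda_i+\mu_j)$, obtained by sending one $\mu_j$ to infinity. These two determinants and the Cauchy–Binet formula give
$$J^{\rho,\sigma}_{k,k}=\det(I_{p+\rho,q+\sigma})_{p,q=0}^{k-1},\qquad J^{-1,2}_{k+1,k}=\pm\det(h_{p-1},I_{p-1,2},\dots,I_{p-1,k+1})_{p=0}^k.$$
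Since $I_{p-1,q+1}+I_{p,q}=h_{p-1}\sum_jb_j\mu_j^q$, column operations turn the second formula into
$$J^{-1,2}_{k+1,k}=\pm\det(h_{p-1},I_{p,1},\dots,I_{p,k})_{p=0}^k.\tag{A.3}$$

*Reconstruction.* Both $\mathcal A^{-1}$ and $\mathcal B^{-1}$ are products of a lower triangular matrix with the tridiagonal matrix $G^{-1}$. So $L_p$ and $\tilde L_p$ are supported in the first $p+1$ coordinates. For $w=(e^{x_l})_{l=1}^K$ we have $G^{-1}w=2e^{x_K}e_K$. It follows that
$$L_0w=\tilde L_0w=\sqrt2,\qquad L_pw=\tilde L_pw=0\quad(1\le p<K).$$

Fix $0\le k<K$, and from now on restrict $G,w,\mathbf u$ and the rows $L_p,\tilde L_p$ to the first $k+1$ coordinates. Let $L$ and $\tilde L$ be the square matrices with rows $L_0,\dots,L_k$ and $\tilde L_0,\dots,\tilde L_k$. By (A.2),
$$H:=(I_{p,q})_{p,q=0}^k=LG\tilde L^T.$$
Since $\det H=J^{0,0}_{k+1,k+1}>0$, both $L$ and $\tilde L$ are invertible. Furthermore,
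$$L^{-1}e_1=\tilde L^{-1}e_1=w/\sqrt2,\qquad G^{-1}w=2e^{x_{k+1}}e_{k+1}.$$
Cramer's rule and (A.3) now yield
$$\frac{J^{1,1}_{k,k}}{J^{0,0}_{k+1,k+1}}=e_1^TH^{-1}e_1=\tfrac12w^TG^{-1}w=e^{2x_{k+1}},$$
$$\pm\frac{J^{-1,2}_{k+1,k}}{J^{0,0}_{k+1,k+1}}=e_1^TH^{-1}L\mathbf u=\tfrac1{\sqrt2}w^TG^{-1}\mathbf u=\sqrt2\,e^{x_{k+1}}\bar u(x_{k+1}).$$
The sign is $+$ by positivity. Exchanging the roles of $m$ and $n$ gives the formula for $\bar v$, and (2.9) is proved.

*The eigenvalue bound.* Test $\bar u-\bar u_{xx}$ against $e^{-|x-\cdot|/2}$. This gives
$$\sum_lm_le^{-|x-x_l|/2}=\bar u(x)+\frac34\int e^{-|x-a|/2}\bar u(a)\,da\le4\|\bar u\|,$$
and similarly for $\bar v$. The positive vector $f=(e^{x_l/2})_{l=1}^K$ therefore satisfies, entrywise,
$$\Theta D_nf\le4\|\bar v\|f,\qquad GD_mf\le2\|\bar u\|f.$$
Hence the spectral radius of $\mathcal A$ is at most $8\|\bar u\|\|\bar v\|$. The same holds for $\mathcal B$, which proves (2.10). ∎
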